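# A short proof of the Morita theorem for simple-minded systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fushimi proved that a Hom-finite algebraic triangulated category with a $w$-simple-minded system, $w\ge2$, is the cosingular quotient $\operatorname{per}A/\operatorname{pvd}A$ of a strictly positive dg algebra, compatibly with dg enhancements. We give an elementary proof based on one degree estimate. It needs no Koszul duality, no Cohen–Macaulay dg modules and no injective envelopes. It works over any field and also covers $w=1$.

## 1. The theorem

Let $k$ be a field and $\mathbb D=\operatorname{Hom}_k(-,k)$. Modules are right modules and gradings are cohomological.

In a triangulated category, $\mathcal X*\mathcal Y$ is the class of objects $E$ admitting a triangle $X\to E\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This product is associative. We write $\operatorname{Filt}\mathcal X$ for the closure of $\mathcal X\cup\{0\}$ under extensions. Neither operation includes taking direct summands.

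Let $w\ge1$. Let $L_1,\dots,L_r$ be objects of a $k$-linear triangulated category $\mathcal C$, and put $L=\bigoplus L_i$ and $\mathcal H=\operatorname{Filt}\{L_1,\dots,L_r\}$. The $L_i$ form a *$w$-simple-minded system* if:

- **(S1)** $\operatorname{Hom}(L_i,L_j)=\delta_{ij}k$;
- **(S2)** $\operatorname{Hom}(L,\Sigma^nL)=0$ for $-w<n<0$;
- **(S3)** $\mathcal C=\mathcal H*\Sigma^{-1}\mathcal H*\cdots*\Sigma^{1-w}\mathcal H$.

For a dg algebra $A$, let $\operatorname{per}A$ be the thick subcategory of the derived category $\mathsf D(A)$ generated by $A$. Let $\operatorname{pvd}A$ consist of the modules with finite-dimensional total cohomology. We call $A$ *locally finite* if each $H^nA$ is finite-dimensional.

We call $A$ *strictly positive* if $A^{<0}=0$, the differential $\partial$ vanishes on $A^0$, and $A^0$ is semisimple. We always have $A^0=ke_1\times\cdots\times ke_r$, and we put
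$$S=A/A^{>0},\qquad \mathcal H_A=\operatorname{Filt}\{e_1A,\dots,e_rA\}=\operatorname{Filt}(\operatorname{add}A).$$

**Theorem 1.** *Let $w\ge 1$. Let $\mathcal C$ be a Hom-finite triangulated category with a pretriangulated dg enhancement $\mathcal C_{\rm dg}$ and a $w$-simple-minded system $L_1,\dots,L_r$. There are a locally finite strictly positive dg algebra $A$ with $A^0=k^r$ and an exact quasi-functor $\pi_{\rm dg}\colon\operatorname{per}_{\rm dg}A\to\mathcal C_{\rm dg}$, sending $e_iA$ to $L_i$, such that:*

1. *$S\in\mathcal H_A*\Sigma^{-1}\mathcal H_A*\cdots*\Sigma^{1-w}\mathcal H_A$;*
2. *$H^n\mathbf R\mathrm{Hom}_A(S,A)=0$ for $n\neq1-w$;*
3. *$\operatorname{pvd}A\subseteq\operatorname{per}A$, and $\pi_{\rm dg}$ induces a quasi-equivalence*
$$\operatorname{per}_{\rm dg}A/\operatorname{pvd}_{\rm dg}A\ \xrightarrow{\ \sim\ }\ \mathcal C_{\rm dg}.$$

With $d=-w$, conditions (1) and (2) say that $A$ is *$d$-stable* in the sense of [F1, Definition 3.1].

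### Previous work

For $w\ge2$ and $k$ algebraically closed of characteristic zero, this is the main theorem of Fushimi [F1, Theorem A = Theorem 4.1]. That is the only earlier proof I know. Tomonaga [T] and Hanihara [H] have related realization theorems on the cluster-tilting side, which use connective rather than positive dg algebras.

Fushimi constructs $A$ by truncating the dg endomorphism algebra of $L$. The proof then has two substantial parts.

- **Perfectness of $S$.** Using Enomoto's theorem [E], it shows that $\mathcal H$ is an abelian length category with enough injectives. It lifts the injective envelope of $L$ to $\operatorname{per}A$ in two ways, and identifies $S$ with the cone of a map between the two lifts [F1, Lemmas 2.4 and 4.5].
- **Full faithfulness.** It applies the Koszul duality theorem of [F2] to $A$ and $A^{\rm op}$, and proves that the Koszul dual is self-injective up to shift. It then transports Jin's theory of Cohen–Macaulay dg modules [J] back to $A$ to compute morphisms in the quotient [F1, Propositions 3.2 and 3.4].

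### What is new

We keep Fushimi's algebra $A$. Steps 1 and 2 below are streamlined forms of [F1, Lemmas 4.2–4.4], and the degree count for (2) is that of [F1, Lemma 4.6]. All of these are proved here. The two substantial parts are replaced by the following observations.

- Lift the trivial triangle $L\to0\to\Sigma L\to\Sigma L$ to $\operatorname{per}A$. For degree reasons its middle term is semisimple, and it contains $S$ (Step 3).
- Every object of $\mathcal C$ has lifts generated in arbitrarily high degrees. Morphisms from such a lift to a fixed perfect module are the same in $\operatorname{per}A$ and in $\mathcal C$. This identifies the quotient directly (Step 4).

Computing in a Verdier quotient through well-placed representatives is a familiar idea from the work of Buchweitz, Orlov and Amiot; see [IY]. The point here is that (S3) supplies the representatives immediately.

The proof of Theorem 1 is complete in Sections 2 and 3. Beyond the basic formalism of derived and dg categories, it uses only the defining properties of the dg quotient [Dr, Theorems 1.6.2 and 3.4]. Namely, the quotient of a pretriangulated dg category by a full pretriangulated dg subcategory is pretriangulated, its homotopy category is the Verdier quotient, and any quasi-functor annihilating the subcategory factors through it.

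Section 4 gives short proofs of two consequences: the self-injective form of the theorem, and the recognition theorem [F1, Theorem B]. The separate results of [F1] on chain-level Calabi–Yau structures are not treated.

## 2. Two elementary lemmas

In this section $A$ is any strictly positive dg algebra with $A^0=k^r$. Both lemmas are known, the first from Keller–Nicolás [KN] and the second from Schnürer [S]; compare also [Du, Lemma 2.7]. We include full proofs. An $A^0$-module is regarded as a dg $A$-module through $A\to A^0$.

**Lemma 2.** *If a dg $A$-module $M$ has cohomology only in degrees $[a,b]$, then*
$$M\in\Sigma^{-b}H^bM*\cdots*\Sigma^{-a}H^aM .$$
*In particular, $\operatorname{pvd}A=\operatorname{thick}S$, and $M\cong H^0M$ if $a=b=0$.*

*Proof.* The differential of $M$ is $A^0$-linear. Choose $A^0$-linear decompositions $M^n=\partial M^{n-1}\oplus H_n\oplus W_n$ in which the first two summands make up the cocycles. Then $F_n=H_n\oplus W_n\oplus M^{>n}$ is a dg submodule with cohomology $H^{\ge n}M$. Thus $F_a\cong M$ and $F_{b+1}\cong0$ in $\mathsf D(A)$. The projection of $F_n/F_{n+1}=H_n\oplus W_n\oplus\partial W_n$ onto $H_n=\Sigma^{-n}H^nM$ is a quasi-isomorphism of dg modules. ∎

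Call $\Sigma^{-n}e_iA$ a *cell of degree $n$*. Since $\operatorname{Hom}(\Sigma^{-m}e_iA,\Sigma^{-n}e_jA)=e_jH^{m-n}(A)e_i$, we have:

> $(\dagger)$ If $m\le n$, a nonzero morphism from a cell of degree $m$ to a cell of degree $n$ is invertible, and can exist only when $m=n$.

For $a\le b$ put
$$\mathcal P^{[a,b]}=\Sigma^{-a}\mathcal H_A*\cdots*\Sigma^{-b}\mathcal H_A .$$
This is the union of the *ordered* products $P_1*\cdots*P_t$ of cells, meaning those with $a\le\deg P_1\le\dots\le\deg P_t\le b$. The empty product is $\{0\}$.

**Lemma 3.** *Each $\mathcal P^{[a,b]}$ is closed under extensions and direct summands. Every perfect module lies in some $\mathcal P^{[a,b]}$.*

*Proof.* If $P,P'$ are cells with $\deg P>\deg P'$, a morphism $P'\to\Sigma P$ is zero or invertible by $(\dagger)$. So an object of $P*P'$ is $P\oplus P'$ or $0$. Adjacent cells in the wrong order can therefore be swapped or cancelled. This proves closure under extensions.

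Next let $X\in P_1*\cdots*P_t$, and let $f\colon P\to X$ be a nonzero morphism from a cell with $\deg P\le\deg P_j$ for all $j$. We claim that $\operatorname{cone}f$ lies in the product obtained by omitting one $P_j$. Take a triangle $X'\to X\to P_t\to\Sigma X'$ with $X'\in P_1*\cdots*P_{t-1}$. If the composite $P\to P_t$ is nonzero, it is invertible, and $\operatorname{cone}f\cong X'$. Otherwise $f$ factors through a nonzero $f'\colon P\to X'$. Then $\operatorname{cone}f\in(\operatorname{cone}f')*P_t$ by the octahedral axiom, and the claim follows by induction on $t$.

Now let $U\oplus U'$ lie in an ordered product $P_1*\cdots*P_t$ with $t\ge1$. The first map $P_1\to U\oplus U'$ is nonzero, because $\operatorname{Hom}(P_1,\Sigma^{-1}P_j)=0$ for all $j$. Say its component $u\colon P_1\to U$ is nonzero. By the claim applied to $(u,0)$, the object $(\operatorname{cone}u)\oplus U'$ lies in an ordered product of $t-1$ cells. By induction on $t$, both $\operatorname{cone}u$ and $U'$ lie in $\mathcal P^{[a,b]}$. Hence so does $U\in P_1*\operatorname{cone}u$.

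The union of the $\mathcal P^{[a,b]}$ is therefore thick, and it contains $A$. ∎

Put $\mathcal P^{\ge a}=\bigcup_b\mathcal P^{[a,b]}$ and $\mathcal P^{\le b}=\bigcup_a\mathcal P^{[a,b]}$. By $(\dagger)$,
$$\operatorname{Hom}(\mathcal P^{\le b},\mathcal P^{\ge a})=0\qquad\text{if }b<a.\tag{V}$$

## 3. Proof of Theorem 1

### Step 1. The algebra and the estimate

Let $R=\bigoplus_{i,j}\mathcal C_{\rm dg}(L_i,L_j)$, a dg algebra with idempotents $e_i=\mathrm{id}_{L_i}$. In each $e_iR^1e_j$ choose a complement to the coboundaries, and let $V$ be the sum of these complements. Then
$$A=\Big(\bigoplus_i ke_i\Big)\oplus V\oplus R^{\ge2}$$
is a strictly positive dg subalgebra of $R$. By (S1) and the choice of $V$, the map $H^nA\to H^nR=\operatorname{Hom}(L,\Sigma^nL)$ is bijective for $n\ge0$. So $A$ is locally finite and $H^*(R/A)=H^{<0}R$. By (S2), the cohomology of $R/A$ lies in degrees $\le-w$.

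The dg functor $X\mapsto\bigoplus_i\mathcal C_{\rm dg}(L_i,X)$ sends $L_j$ to $e_jR$ and is fully faithful on these objects. By (S3), it is a quasi-equivalence from $\mathcal C_{\rm dg}$ onto the part of $\operatorname{per}_{\rm dg}R$ generated by the $e_jR$ under shifts and extensions. By Lemma 3, the functor $-\otimes^{\mathbf L}_AR$ maps $\operatorname{per}_{\rm dg}A$ into that part. This defines $\pi_{\rm dg}$. Write $\pi=H^0(\pi_{\rm dg})$, so that $\pi(e_iA)\cong L_i$.

The estimate we need is the following:
$$\pi\colon\operatorname{Hom}(X,Y)\xrightarrow{\ \sim\ }\operatorname{Hom}(\pi X,\pi Y)\qquad\text{if }X\in\mathcal P^{\ge a},\ \ Y\in\mathcal P^{\le a+w-2}.\tag{E}$$
To prove it, consider the cone of $\mathbf R\mathrm{Hom}(X,Y)\to\mathbf R\mathrm{Hom}(\pi X,\pi Y)$. If $X$ and $Y$ are cells of degrees $m$ and $n$, this cone is a summand of $\Sigma^{m-n}(R/A)$. Its cohomology then lies in degrees $\le n-m-w\le-2$. The bound $-2$ is preserved by extensions in either variable. So $H^{-1}$ and $H^0$ of the cone vanish, which is (E).

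### Step 2. Lifting triangles and objects

Put $\mathcal F=\mathcal P^{[0,w-1]}$. For $X,Y\in\mathcal F$ we have $Y\in\mathcal P^{\ge0}$ and $\Sigma X\in\mathcal P^{\le w-2}$. By (E), every morphism $\pi Y\to\Sigma\pi X$ lifts to a morphism $Y\to\Sigma X$. Hence every triangle
$$\pi X\to C\to\pi Y\to\Sigma\pi X$$
is isomorphic to the image of a triangle $X\to\widetilde C\to Y\to\Sigma X$. By Lemma 3, $\widetilde C\in\mathcal F$.

The essential image of $\mathcal F$ is thus closed under extensions. It contains $\Sigma^{-n}L_i$ for $0\le n<w$, so it is all of $\mathcal C$ by (S3). Shifting, we obtain:
$$\text{for every }n\in\mathbb Z,\text{ the functor }\pi\colon\Sigma^{-n}\mathcal F\to\mathcal C\text{ is essentially surjective.}\tag{L}$$

### Step 3. The kernel

Suppose that $K\in\mathcal P^{[a,b]}$ and $\pi K=0$. The space $H^nK=\operatorname{Hom}(\Sigma^{-n}A,K)$ vanishes for $n<a$ by (V), and for $n\ge b-w+2$ by (E). Thus
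$$H^nK=0\quad\text{unless}\quad a\le n\le b-w+1.\tag{K}$$
Since $A$ is locally finite and $K$ is perfect, each $H^nK$ is finite-dimensional. Hence $\ker\pi\subseteq\operatorname{pvd}A$.

By (L), choose $Y\in\mathcal F$ with $\pi Y\cong\Sigma L$. By Step 2, the triangle $L\to0\to\Sigma L\xrightarrow{\sim}\Sigma L$ lifts to a triangle
$$A\to K\to Y\to\Sigma A,\qquad K\in\mathcal F,\quad\pi K=0.$$
By (K), the cohomology of $K$ lies in degree $0$, so $K\cong H^0K$ by Lemma 2. Since $H^{-1}Y=0$, the map $A^0=H^0A\to H^0K$ is injective. It splits because $A^0$ is semisimple. Therefore **$S$ is a direct summand of $K$**.

By Lemma 3, $S\in\mathcal F$, which is (1). Also $\pi S=0$, so Lemma 2 gives $\operatorname{pvd}A=\operatorname{thick}S\subseteq\ker\pi$. Hence
$$\ker\pi=\operatorname{pvd}A.$$
Finally, $\operatorname{Hom}(S,\Sigma^nA)$ vanishes for $n<1-w$ by (V). It vanishes for $n>1-w$ by (E), because $\pi S=0$. This is (2).

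### Step 4. The quotient

Let $q\colon\operatorname{per}A\to\operatorname{per}A/\ker\pi$ be the quotient functor, and write $\pi=\bar\pi q$. By (L), $\bar\pi$ is essentially surjective.

Given $X,Y\in\operatorname{per}A$, choose $n$ with $X,Y\in\mathcal P^{\le n-1}$. By (L), choose $Z\in\mathcal P^{\ge n}$ with $\pi Z\cong\pi X$. By (E), $\pi$ is bijective on $\operatorname{Hom}(Z,X)$ and on $\operatorname{Hom}(Z,Y)$. In particular, the chosen isomorphism lifts to a morphism $s\colon Z\to X$. Its cone lies in $\ker\pi$, so $qs$ is invertible.

*Fullness.* Given $g\colon\pi X\to\pi Y$, lift $g\circ\pi s$ to $h\colon Z\to Y$. Then $g=\bar\pi\big(qh\circ(qs)^{-1}\big)$.

*Faithfulness.* If $f\colon X\to Y$ satisfies $\pi f=0$, then $\pi(fs)=0$. Hence $fs=0$, and so $qf=0$. This suffices, since $X$ and $Y$ were arbitrary and every morphism in the quotient has the form $qf\circ(qt)^{-1}$.

Thus $\bar\pi\colon\operatorname{per}A/\operatorname{pvd}A\to\mathcal C$ is an equivalence. The quasi-functor $\pi_{\rm dg}$ factors through the dg quotient, and the induced quasi-functor is $\bar\pi$ on homotopy categories. Both dg categories are pretriangulated, so it is a quasi-equivalence. This proves (3) and completes the proof of Theorem 1. ∎

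## 4. Consequences

Nothing in this section is needed for Theorem 1.

### The self-injective form

Let $B$ be a dg algebra with $B^{>0}=0$ and finite-dimensional total cohomology. The standard t-structure on $\operatorname{pvd}B$ is bounded, with heart $\operatorname{mod}H^0B$. Following Jin [J], call $B$ *$w$-self-injective* if $\operatorname{add}B=\operatorname{add}\Sigma^{w-1}\mathbb DB$ in $\mathsf D(B)$. Put $\operatorname{sg}B=\operatorname{pvd}B/\operatorname{per}B$.

The next result needs a special case of the Koszul duality of [F2], which Step 4 lets us prove directly.

**Corollary 4.** *In the situation of Theorem 1, there are a $w$-self-injective dg algebra $B$ and a triangle equivalence $\mathcal C\simeq\operatorname{sg}B$ that sends $L_1,\dots,L_r$ to the simple $H^0B$-modules.*

*Proof.* Replace each $e_iS$ by a K-projective resolution, and $S$ by their direct sum. Put $\Psi=\mathbb D\,\mathbf R\mathrm{Hom}_A(-,S)$. This functor sends a cell of degree $n$ to a complex with one-dimensional cohomology, in degree $n$. So it sends $\mathcal P^{[a,b]}$ to complexes with finite-dimensional cohomology in degrees $[a,b]$.

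By (1), $\mathbf R\mathrm{End}_A(S)$ therefore has finite-dimensional cohomology, in degrees $[1-w,0]$. Let $B$ be its quasi-isomorphic subalgebra $\tau^{\le0}\mathbf R\mathrm{End}_A(S)$. We obtain an exact functor $\Psi\colon\operatorname{per}A\to\operatorname{pvd}B$ with $\Psi S\cong\mathbb DB$.

Taking $H^0$ gives a surjection $H^0B=\operatorname{End}_{\mathsf D(A)}(S)\to k^r$. If $x$ is in its kernel, then $1-x$ induces the identity on cohomology and is invertible. So the kernel is the radical, and the modules $T_i=\Psi(e_iA)$ are exactly the simple $H^0B$-modules.

*$\Psi$ is an equivalence.* The map $\operatorname{Hom}(X,Y)\to\operatorname{Hom}(\Psi X,\Psi Y)$ is bijective for all $X$ when $Y=S$, by the adjunction
$$\operatorname{Hom}(\Psi X,\mathbb DB)=H^0(\mathbb D\Psi X)=\operatorname{Hom}(X,S).$$
Hence it is bijective for all $Y\in\operatorname{thick}S$.

For arbitrary $Y$ and all large $n$, Step 4 provides a triangle $Z\to Y\to K\to\Sigma Z$ with $Z\in\mathcal P^{\ge n}$ and $K\in\operatorname{thick}S$. Take $n$ so large that $X\in\mathcal P^{\le n-2}$. For $j=0,1$, we have $\operatorname{Hom}(X,\Sigma^jZ)=0$ by (V), and $\operatorname{Hom}(\Psi X,\Sigma^j\Psi Z)=0$ by the standard t-structure. We may therefore replace $Y$ by $K$, so $\Psi$ is fully faithful. It is essentially surjective because the $T_i$ generate $\operatorname{pvd}B$ under shifts and extensions.

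*$B$ is $w$-self-injective.* The module $M=\Sigma^{w-1}\mathbb DB\cong\Psi(\Sigma^{w-1}S)$ has cohomology in degrees $\le0$. By (2), $\operatorname{Hom}(M,\Sigma^nT_i)=0$ for $n\ne0$. Choose $p\colon P\to M$ with $P\in\operatorname{add}B$ and $H^0p$ a projective cover. Then $\operatorname{Hom}(p,\Sigma^nT_i)$ is bijective for all $n$ and $i$.

Every nonzero object of $\operatorname{pvd}B$ has a nonzero map to some $\Sigma^nT_i$, through its top cohomology. So $\operatorname{cone}p=0$ and $M\in\operatorname{add}B$. The category $\operatorname{add}B$ has exactly $r$ indecomposables, and $M$ has the $r$ non-isomorphic indecomposable summands $\Psi(\Sigma^{w-1}e_iS)$. Hence $\operatorname{add}M=\operatorname{add}B$.

It follows that $\Psi$ carries $\operatorname{thick}S$ onto $\operatorname{per}B$. Now apply Theorem 1(3). ∎

Jin proved that, for $w$-self-injective $B$, the category $\operatorname{sg}B$ is equivalent to the stable category $\underline{\mathrm{CM}}\,B$ of Cohen–Macaulay dg modules [J, Theorem 2.4]. So Corollary 4 is the forward implication of Fushimi's characterization [F1, Corollary 4.7]. As in [F1], the converse is Jin's theorem that, for algebraically closed $k$, the simple $H^0B$-modules form a $w$-simple-minded system in $\underline{\mathrm{CM}}\,B$ [J, Theorem 5.6].

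For $w=1$, the algebra $B$ is quasi-isomorphic to the ordinary self-injective algebra $H^0B$, and $\operatorname{sg}B\simeq\underline{\operatorname{mod}}\,H^0B$ by [R, Theorem 2.1]. Thus *a Hom-finite algebraic triangulated category with a $1$-simple-minded system is the stable module category of a finite-dimensional self-injective algebra, and the system corresponds to the simple modules.* This case is not covered by [F1]. Compare the simple-image problem of [CKL]; we do not claim that the resulting stable equivalences are of Morita type.

### The recognition theorem

The following is [F1, Theorem B], with its hypothesis in the equivalent form given in [F1, Remark 5.2]. An explicit pair of quasi-isomorphisms replaces the Hochschild-cohomological formality argument used there.

**Corollary 5.** *In the situation of Theorem 1, let $k$ be algebraically closed and $w\ge2$. Assume that:*

- *there is a bifunctorial isomorphism $\operatorname{Hom}(X,\Sigma^{-w}Y)\cong\mathbb D\operatorname{Hom}(Y,X)$ on $\mathcal C$;*
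- *$\operatorname{Hom}(L,\Sigma^nL)=0$ for $2\le n<w$, and the degree-one extension quiver of the $L_i$ is an acyclic quiver $Q$;*
- *if $w=2$, then $\mathcal H$ is hereditary.*

*Then $\mathcal C\simeq\mathsf D^b(kQ)/\Sigma^w\mathbb S$, where $\mathbb S$ is the Serre functor.*

*Proof.* Identify $\mathcal C$ with $\operatorname{sg}B$ and put $\Gamma=H^0B$. Since $\Psi\mathcal H_A=\operatorname{mod}\Gamma$, the estimate (E) gives
$$\operatorname{Hom}_{\mathsf D(B)}(M,\Sigma^nN)=\operatorname{Hom}_{\mathcal C}(M,\Sigma^nN)\qquad(M,N\in\operatorname{mod}\Gamma,\ n\ge0).$$
Hence $\operatorname{mod}\Gamma\simeq\mathcal H$, and these groups vanish for $2\le n<w$. As for any heart, $\operatorname{Ext}^n_\Gamma(M,N)$ equals the left side for $n=1$ and embeds in it for $n=2$. So $\Gamma$ is basic and hereditary with quiver $Q$, that is, $\Gamma\cong kQ$.

*The cohomology of $B$.* Let $J=\ker(B\to\Gamma)$. Let $j\ge1$ be least with $M=H^{-j}B\neq0$. It exists, with $j\le w-1$, because self-injectivity gives $H^{1-w}B\neq0$. The truncation map $J\to\Sigma^jM$ is nonzero, while $\operatorname{Hom}(B,\Sigma^jM)=0$. The triangle $J\to B\to\Gamma\to\Sigma J$ thus gives $\operatorname{Hom}(\Gamma,\Sigma^{j+1}M)\ne0$. This forces $j=w-1$.

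So $J$ is quasi-isomorphic to $\Sigma^{w-1}M$ as a dg bimodule, by truncation. The connecting morphism $\Gamma\to\Sigma^wM$ therefore commutes with the left actions of $\Gamma$. It becomes invertible in $\mathcal C$, where $B$ is zero. We obtain isomorphisms of $\Gamma$-bimodules
$$M\cong\operatorname{Hom}_{\mathcal C}(\Gamma,M)\cong\operatorname{Hom}_{\mathcal C}(\Gamma,\Sigma^{-w}\Gamma)\cong\mathbb D\operatorname{End}_{\mathcal C}(\Gamma)=\mathbb D\Gamma .$$

*Formality.* The projections of $S$ onto the $e_iS$ are orthogonal idempotents of $B^0$ with sum $1$. Take their classes as the vertices in $\Gamma\cong kQ$. Lifting the arrows then gives an algebra section $\Gamma\to B^0$. Using it, we have quasi-isomorphisms of dg algebras
$$B\ \hookleftarrow\ \Gamma\oplus\tau^{\le1-w}B\ \twoheadrightarrow\ \Gamma\ltimes\Sigma^{w-1}\mathbb D\Gamma .$$

As in [F1], we conclude with Keller's description of the orbit category: for acyclic $Q$,
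$$\operatorname{sg}\big(kQ\ltimes\Sigma^{w-1}\mathbb D(kQ)\big)\simeq\mathsf D^b(kQ)/\Sigma^w\mathbb S.$$
See [K, Theorems 1 and 2] and [J, Proposition 6.3]. ∎

## References

[CKL] A. Chan, S. Koenig, Y. Liu, *Simple-minded systems, configurations and mutations for representation-finite self-injective algebras*, J. Pure Appl. Algebra 219 (2015).

[Dr] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004).

[Du] A. Dugas, *Torsion pairs and simple-minded systems in triangulated categories*, Appl. Categ. Structures 23 (2015).

[E] H. Enomoto, *Schur's lemma for exact categories implies abelian*, J. Algebra 584 (2021).

[F1] R. Fushimi, *Cluster Morita theorem for negative cluster categories*, arXiv:2609.10396.

[F2] R. Fushimi, *Contravariant Koszul duality between non-positive and positive dg algebras*, preprint, 2024.

[H] N. Hanihara, *Truncation of dg categories and connective resolutions*, arXiv:2610.08218.

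[IY] O. Iyama, D. Yang, *Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot–Guo–Keller*, Amer. J. Math. 142 (2020).

[J] H. Jin, *Cohen–Macaulay differential graded modules and negative Calabi–Yau configurations*, Adv. Math. 374 (2020); arXiv:1812.03737.

[K] B. Keller, *On triangulated orbit categories*, Doc. Math. 10 (2005).

[KN] B. Keller, P. Nicolás, *Weight structures and simple dg modules for positive dg algebras*, Int. Math. Res. Not. (2013); arXiv:1009.5904.

[R] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989).

[S] O. M. Schnürer, *Perfect derived categories of positively graded DG algebras*, Appl. Categ. Structures 19 (2011); arXiv:0809.4782.

[T] R. Tomonaga, *Auslander correspondence for higher stable dg categories and cluster Morita theory*, arXiv:2608.30740.
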